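# The continuum function when every uncountable cardinal is singular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(\kappa)$ be the least ordinal that does not inject into $\mathcal P(\kappa)$. We determine the possible behaviours of $h$ in models of ZF in which every uncountable cardinal is singular. In every such model, $h$ is constant on each interval $[\kappa,h(\kappa))$. Conversely, relative to an inaccessible limit of supercompact cardinals, this and $\kappa<h(\kappa)$ are the only restrictions. In particular, it is consistent that every uncountable cardinal is singular and GCH fails everywhere. This answers three questions of Apter and Cody. We also show that ZF alone imposes a nontrivial restriction on $h$, in contrast with the surjective continuum function.

## 1. Introduction

"Cardinal" means infinite well-ordered cardinal. We write $X\hookrightarrow Y$ if $X$ injects into $Y$, and $\aleph(X)$ for the least ordinal that does not inject into $X$. The *injective continuum function* is
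$$h(\kappa)=\aleph(\mathcal P(\kappa)).$$
So there is a $\theta$-sequence of distinct subsets of $\kappa$ exactly when $\theta<h(\kappa)$. In ZFC, $h(\kappa)=(2^\kappa)^+$.

### Previous results

In ZFC, Easton [7] determined the possible continuum functions on regular cardinals. From large cardinals, Foreman and Woodin [9] made GCH fail everywhere, and Merimovich [15] obtained $2^\kappa=\kappa^{+n}$ for all $\kappa$.

In ZF, Fernengel and Koepke [8], extending work of Gitik and Koepke [11], settled the *surjective* problem. The least nonzero ordinal onto which $\mathcal P(\kappa)$ cannot be mapped can be any monotone function of $\kappa$ with values at least $\kappa^{++}$. The known results on $h$ are local. For example, Apter and Koepke [3] obtained injective failures of the singular cardinals hypothesis at $\aleph_\omega$, $\aleph_{\omega_1}$ and $\aleph_{\omega_2}$.

Gitik [10] constructed a model of ZF in which every uncountable cardinal is singular, from a proper class of strongly compact cardinals. Goldberg and Sargsyan [12], using work of Adkisson and Ben-Neria [1], recently obtained the consistency of this theory from a Woodin limit of Woodin cardinals.

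Apter and Cody [2] observed that $h(\kappa)=\kappa^+$ for all $\kappa$ in Gitik's model. They constructed models with one pair of consecutive singular cardinals $\kappa,\kappa^+$ and $h(\kappa)$ arbitrarily large. They asked for an Easton-like theorem in the presence of consecutive singular cardinals, and posed three questions.

1. Given arbitrary $\theta_1,\theta_2$, can $\kappa$ and $\kappa^+$ be singular with $\theta_1\hookrightarrow\mathcal P(\kappa)$ and $\theta_2\hookrightarrow\mathcal P(\kappa^+)$, but $\theta_2\not\hookrightarrow\mathcal P(\kappa)$? They single out $\theta_1=\kappa^+$ and $\theta_2\ge\kappa^{++}$.
2. Can every uncountable cardinal be singular while $\kappa^+\hookrightarrow\mathcal P(\kappa)$ for all $\kappa$?
3. Can every uncountable cardinal be singular while $\kappa^{++}\hookrightarrow\mathcal P(\kappa)$ for all $\kappa$?

To my knowledge, these questions have remained open.

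### New results

**Theorem A (ZF).**

1. If $\kappa\le\mu<h(\kappa)<h(\mu)$, then there is a regular cardinal $\rho$ with $\kappa<\rho<h(\kappa)<h(\rho)$.
2. If every uncountable cardinal is singular, then $h(\kappa)=\aleph({}^\omega\kappa)$ for all $\kappa$, and $h(\mu)=h(\kappa)$ whenever $\kappa\le\mu<h(\kappa)$.

Thus, if every uncountable cardinal is singular and $h(\aleph_\alpha)=\aleph_{F(\alpha)}$, then
$$\alpha<F(\alpha),\qquad\text{and}\qquad \alpha\le\beta<F(\alpha)\ \Longrightarrow\ F(\beta)=F(\alpha).\tag{$*$}$$
The main theorem is the converse. As in Easton's theorem, the function is prescribed in the ground model.

**Theorem B (ZFC).** Let $\Omega$ be the least inaccessible limit of supercompact cardinals, and let $F:\Omega\to\Omega$ satisfy $(*)$. In a generic extension there is a transitive model of ZF of height $\Omega$ in which every cardinal has cofinality $\omega$ and
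$$h(\aleph_\alpha)=\aleph_{F(\alpha)}\quad\text{for every }\alpha.$$

Taking $F(\alpha)=\alpha+\omega$ answers Questions 2 and 3 positively.

**Corollary C.** Relative to an inaccessible limit of supercompact cardinals, it is consistent with ZF that every uncountable cardinal is singular and $\kappa^{+n}\hookrightarrow\mathcal P(\kappa)$ for all $\kappa$ and all $n<\omega$.

In fact, Questions 2 and 3 describe the same models. In a model for Question 2, $h(\kappa)$ cannot be a successor $\mu^+$, because Theorem A would give $h(\mu)=\mu^+$. So $h(\kappa)\ge\kappa^{+\omega}$ everywhere, and our model attains this bound.

Theorem A(1) also gives the following.

**Corollary D (ZF).**

1. If $\kappa^+$ is singular, $\kappa^+\hookrightarrow\mathcal P(\kappa)$ and $\kappa^{++}\hookrightarrow\mathcal P(\kappa^+)$, then $\kappa^{++}\hookrightarrow\mathcal P(\kappa)$.
2. If $\aleph_\omega\hookrightarrow\mathcal P(\omega)$ and $\aleph_{\omega+1}\hookrightarrow\mathcal P(\aleph_\omega)$, then $\aleph_{\omega+1}\hookrightarrow\mathcal P(\aleph_n)$ for some $n<\omega$.

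Part (1) answers Question 1 negatively, already for $\theta_1=\kappa^+$ and $\theta_2=\kappa^{++}$. Part (2) refutes the monotone pattern $h(\aleph_n)=\aleph_{\omega+1}$ for all $n$, $h(\aleph_\omega)=\aleph_{\omega+2}$. Hence the injective analogue of the Fernengel–Koepke theorem is false, whatever large cardinals are assumed.

### The method

For Theorem B we must add Cohen subsets to a small cardinal, indexed by ordinals that are themselves being singularized. A product forcing does not work. If $c$ is the Cohen function and $\langle\alpha_n\rangle$ is a Prikry sequence in its domain, then $\langle c(\alpha_n)\rangle$ is a Cohen real. Doing this unboundedly often destroys Power Set.

We avoid this by using a bijection between the set of Cohen indices and its ultrapower. It reserves a Cohen bit for each index that a future Prikry point can name. The resulting forcing is an algebra of Boolean-valued martingales. These algebras amalgamate, and the final model is a symmetric extension by their generic limit.

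Several ingredients are borrowed. The use of fine measures, with the measure at a singular limit selected by a lower Prikry sequence, comes from Gitik [10]. Adding Cohen sets over an indestructible cardinal before a Prikry collapse is the approach of [2]. The limit is modelled on Fraïssé's construction, and Lemma 4.2 adapts the model-theoretic construction of coheirs.

We use standard facts about forcing and symmetric extensions from [13]. The Boolean completion of $\mathbb P$ is $\operatorname{ro}(\mathbb P)$. For a complete subalgebra $\mathbb B\subseteq\mathbb B'$, the projection $\operatorname{pr}_{\mathbb B}(b)$ is the least element of $\mathbb B$ above $b$. The terms "$\kappa$-closed" and "$\kappa$-complete" refer to families of size less than $\kappa$. Partitions of unity may contain zeros.

## 2. Proof of Theorem A

In ZFC, let $\operatorname{ded}\lambda$ be the supremum of the numbers of initial segments of linear orders of size at most $\lambda$. We use the following consequence of pcf theory.

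**Fact (Chernikov–Shelah [6]).** ZFC proves $2^\lambda\le\operatorname{ded}(\operatorname{ded}(\operatorname{ded}(\operatorname{ded}\lambda)))$ for every infinite $\lambda$.

**Lemma 2.1 (ZF).** Let $\nu$ be an uncountable cardinal. Suppose that $\nu\not\hookrightarrow{}^\rho\delta$ whenever $\delta<\nu$ and $\rho<\nu$ is regular. Then $\nu\not\hookrightarrow\mathcal P(\delta)$ for all $\delta<\nu$.

*Proof.* Suppose $\nu\hookrightarrow\mathcal P(\delta)$ for a cardinal $\delta<\nu$, and let $\tau=\operatorname{cf}\nu$. Let $A$ be a set of ordinals coding the injection and an increasing cofinal map $\tau\to\nu$. Then $W=L[A]$ satisfies ZFC, $2^\delta\ge\nu$ and $\operatorname{cf}\nu=\tau$.

Call a family of functions on a linear order *eventually different* if any two of them differ at every point from some point on. We first observe:

> (†) In $W$, if $J$ is a nonempty linear order with no last element and $|J|,|I|<\nu$, then every eventually different family of functions $J\to I$ has size less than $\nu$.

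Indeed, $J$ is well-orderable, so in $V$ it has a cofinal subset whose order type is a regular cardinal $\rho<\nu$. Restriction to this subset is injective on the family, and the hypothesis applies.

From now on work in $W$. Suppose first that $\tau=\nu$. Let $\theta\le\delta$ be least with $2^\theta\ge\nu$. By regularity, $2^{<\theta}<\nu$. The functions $\xi\mapsto x{\restriction}\xi$, for $x\in{}^\theta2$, contradict (†).

Now suppose $\tau<\nu$. The hypothesis gives $\lambda^\tau<\nu$ for all $\lambda<\nu$. We show that $\operatorname{ded}\lambda<\nu$ for all $\lambda<\nu$. By the Fact, this contradicts $2^\delta\ge\nu$.

Suppose $\operatorname{ded}\lambda\ge\nu$. Choose an increasing sequence $\langle\nu_i:i<\tau\rangle$ of regular cardinals above $\lambda$, cofinal in $\nu$. For each $i$, some linear order of size at most $\lambda$ has at least $\nu_i$ initial segments. Among these, $\nu_i$ many have the same infinite cofinality $\rho_i\le\lambda$. Choosing an increasing cofinal sequence in each gives an eventually different family
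$$\langle f^i_\alpha:\alpha<\nu_i\rangle,\qquad f^i_\alpha:\rho_i\to\lambda.$$

Let $U$ be an ultrafilter on $\tau$ containing all final segments. For $\alpha<\nu$, the function $f^i_\alpha$ is defined for all large $i$. Its ultraproduct is a function
$$f_\alpha:\prod_{i<\tau}\rho_i/U\longrightarrow{}^\tau\lambda/U.$$
By Łoś's theorem, the $f_\alpha$ are eventually different. Their domain and codomain have size at most $\lambda^\tau<\nu$. This contradicts (†). ∎

*Proof of Theorem A.* (1) Put $\nu=h(\kappa)$. Since $\mu<\nu$ and $\nu\hookrightarrow\mathcal P(\mu)$, the lemma gives $\delta<\nu$ and a regular $\rho<\nu$ with
$$\nu\hookrightarrow{}^\rho\delta\hookrightarrow{}^\rho\mathcal P(\kappa)\cong\mathcal P(\rho\times\kappa).$$
As $\nu\not\hookrightarrow\mathcal P(\kappa)$, it follows that $\rho>\kappa$ and $h(\rho)>\nu$.

(2) Put $\nu=\aleph({}^\omega\kappa)>\kappa$. For $\delta<\nu$ we have ${}^\omega\delta\hookrightarrow{}^\omega({}^\omega\kappa)\cong{}^\omega\kappa$, so $\nu\not\hookrightarrow{}^\omega\delta$. Since $\omega$ is the only regular cardinal, the lemma gives $h(\kappa)\le\nu$. The reverse inequality holds because ${}^\omega\kappa\hookrightarrow\mathcal P(\kappa)$. The last assertion follows from (1). ∎

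The rest of the paper proves Theorem B. We work in ZFC.

## 3. Martingale algebras

A *system* $(\mathbb B,S,E)$ consists of a complete Boolean algebra $\mathbb B$, a nonempty set $S$, and a Boolean homomorphism $E:\mathbb B^S\to\mathbb B$. The elements of $T=S^{<\omega}$ are its *nodes*. Define an endomorphism $\widehat E$ of the Boolean algebra $\mathbb B^T$ by
$$(\widehat Ef)(t)=E\big(s\mapsto f(t^\frown s)\big).$$

Call $f$ a *martingale* if $f=\widehat Ef$, and a *submartingale* if $f\le\widehat Ef$. Submartingales are closed under finite meets and arbitrary pointwise joins. The martingales form a Boolean algebra $\mathbb A$ under the pointwise operations. When $\mathbb B=2$, the map $E$ is an ultrafilter, and $\mathbb A$ is the completion of the associated tree Prikry forcing.

**Lemma 3.1.**

(a) Every submartingale $f$ has a least martingale $\overline f$ above it, called its *closure*. The algebra $\mathbb A$ is complete, and its joins are the closures of the pointwise joins.

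(b) If $f,g$ are submartingales and $f\wedge g=0$, then $\overline f\wedge\overline g=0$.

*Proof.* Put $f_0=f$ and $f_{\xi+1}=\widehat Ef_\xi$, and take pointwise joins at limits. This is an increasing sequence of submartingales, bounded by every martingale above $f$. It stabilizes at $\overline f$, which proves (a).

If $f_\xi\wedge g=0$, then $f_{\xi+1}\wedge g\le\widehat E(f_\xi\wedge g)=0$. By induction, $\overline f\wedge g=0$. Repeating the argument for $g$ proves (b). ∎

Suppose $\mathbb B$ is a complete subalgebra of $\mathbb B'$ and a surjection $S'\to S$ is given. We identify functions on $S$ or $T$ with their pullbacks to $S'$ or $T'$. The system $(\mathbb B',S',E')$ *extends* $(\mathbb B,S,E)$ if $E'$ agrees with $E$ on $\mathbb B^S$. In that case, for $f:T'\to\mathbb B'$, put
$$(\exists f)(t)=\bigvee\{\operatorname{pr}_{\mathbb B}f(t'):t'\text{ projects to }t\}.$$
This is the least element of $\mathbb B^T$ above $f$.

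**Lemma 3.2.** In this situation, closures of submartingales of the smaller system are the same in both systems, and $\mathbb A$ is a complete subalgebra of $\mathbb A'$. If $f$ is a submartingale of the larger system, then $\exists f$ is a submartingale and
$$\operatorname{pr}_{\mathbb A}\overline f=\overline{\exists f}.$$

*Proof.* Pullback commutes with $\widehat E$ and with pointwise joins, and hence with closure. This gives the first assertion.

Next, $f\le\widehat{E'}f\le\widehat E(\exists f)$, so $\exists f\le\widehat E(\exists f)$. An element of $\mathbb A$ lies above $\overline f$ exactly when it lies above $\exists f$, which gives the formula. ∎

**Lemma 3.3.** Forcing with $\mathbb A$ adds a sequence $\langle s_n:n<\omega\rangle$ in $S$ that meets every ground-model set $A\subseteq S$ with $E(1_A)=1$.

*Proof.* The characteristic function of the set of nodes extending $t$ is a submartingale. Let $c_t$ be its closure. For each $n$, the $c_t$ with $|t|=n$ are pairwise disjoint by Lemma 3.1(b). Their join is $1$ at all nodes of length at least $n$, and hence everywhere. These partitions refine one another, so the generic filter selects a branch through $T$.

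Suppose $m\in\mathbb A$ and $m(t)\ne0$. Since $E(1_A)=1$, there is $s\in A$ with $m(t^\frown s)\ne0$. Then $m\wedge c_{t^\frown s}\ne0$. So the branch meets $A$ by density. ∎

## 4. Steps

### The ground model

Let $K$ be the set of supercompact cardinals below $\Omega$. By the minimality of $\Omega$, every limit point of $K$ below $\Omega$ is singular. In particular, $\sup(K\cap\kappa)<\kappa$ for $\kappa\in K$.

By Laver [14], a supercompact $\kappa$ can be made indestructible under $\kappa$-directed closed forcing, by a forcing of size $\kappa$ with any prescribed degree of directed closure below $\kappa$. Iterate these preparations along $K$ with Easton support, making the one for $\kappa$ at least $\sup(K\cap\kappa)^+$-directed closed. The part before $\kappa$ has size less than $\kappa$, and the part after it is $\kappa^+$-directed closed. So every $\kappa\in K$ becomes indestructible, and $\Omega$ stays inaccessible. From now on, $V$ is this extension.

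Call $\kappa$ *compact* if $\kappa\in K\cup\{\omega\}$. For such $\kappa$, every proper $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. This holds in $V$ and in every $\kappa$-directed closed extension of $V$.

Let $\langle\mu_\alpha:\alpha<\Omega\rangle$ enumerate the closure of $K\cup\{\omega\}$ in $\Omega$. Call its members *levels*. They will be the cardinals of the final model. Every level is a strong limit and is either compact or a singular limit of members of $K$. Write $\mu^*$ for the next level after $\mu$.

Let $D_0=\{\beta<\Omega:F(\alpha)\le\beta\text{ for all }\alpha<\beta\}$. This set is closed and contains $0$. By $(*)$, $F(\alpha)$ is its least element above $\alpha$. Put
$$D=\{\mu_\beta:\beta\in D_0\}.$$
For $\nu\in D$, let $\nu^\dagger$ be the next element of $D$. The interval $[\nu,\nu^\dagger)$ is a *block*, and $\nu$ is the *base* of each level in it. Our goal is to have $h(\mu)=\nu^\dagger$ for every level $\mu$ with base $\nu$.

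Let $\mathbb C_\nu(X)$ be the forcing of partial functions $X\to2$ of size at most $\nu$. It is $\nu^+$-directed closed.

### Definition of a step

Fix a level $\mu$ with base $\nu$, and sets $X$ and $S\ne\varnothing$ of size less than $\nu^\dagger$. Let $\kappa\le\mu$ be compact, with $\kappa>\nu$ if $\mu>\nu$. A *$\kappa$-complete $\mu$-step on $(X,S)$* is the following.

* **Type I, when $\mu=\nu$:** a $\mathbb C_\nu(X)$-name $\dot U$ for a $\kappa$-complete ultrafilter on $S$. Names forced to be equal are identified.
* **Type II, when $\mu>\nu$:** a $\kappa$-complete ultrafilter $U$ on $S$, together with a bijection $\iota:X^S/U\to X$.

The *principal step* at $y\in S$ uses the principal ultrafilter at $y$ and, in type II, the map $\iota[f]=f(y)$.

In type II, for $q:S\to\mathbb C_\nu(X)$ put
$$\iota(q)=\{(\iota[f],i):(f(y),i)\in q(y)\text{ for $U$-almost all }y\}.$$
This induces an isomorphism
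$$\mathbb C_\nu(X)^S/U\cong\mathbb C_\nu(X).\tag{1}$$
To see this, enumerate each $q(y)$ in length at most $\nu$. By $\nu^+$-completeness, $\iota(q)$ has size at most $\nu$. The map preserves and reflects the order by Łoś's theorem. It is onto because representatives of at most $\nu$ distinct elements of $X^S/U$ take pairwise distinct values at almost every $y$.

Suppose $X\subseteq X'$ and $S'=S\times R$. A $\mu$-step on $(X',S')$ *extends* a $\mu$-step on $(X,S)$ under the following conditions.

* In type I, it is forced that $A\times R\in\dot U'$ for all $A\in\dot U$.
* In type II, $U'$ projects to $U$, and $\iota'$ extends $\iota$ under the natural inclusion $X^S/U\subseteq(X')^{S'}/U'$.

Extension is transitive. In type II it implies $\iota'(q)=\iota(q)$ for $q:S\to\mathbb C_\nu(X)$, again by $\nu^+$-completeness.

### The homomorphism of a step

Given a $\kappa$-complete step, let
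$$\mathbb B=\operatorname{ro}(\mathbb P\times\mathbb C_\nu(X)\times\mathbb Q),\qquad\text{where }|\mathbb P|<\kappa\text{ and $\mathbb Q$ is $\nu^\dagger$-closed}.\tag{2}$$
Let $G$ be $\mathbb B$-generic. Call a ground-model function $b:S\to\mathbb B$ *large* under the following conditions.

* In type I, the set $\{y:b(y)\in G\}$ contains a member of the interpretation of $\dot U$.
* In type II, there is $(p,\iota(q),r)\in G$ such that $(p,q(y),r)\le b(y)$ for $U$-almost all $y$.

Define $E(b)=\|\,b\text{ is large}\,\|\in\mathbb B$.

**Lemma 4.1.**

(a) $E:\mathbb B^S\to\mathbb B$ is a $\kappa$-complete Boolean homomorphism.

(b) $E$ sends the constant function with value $c\in\operatorname{ro}(\mathbb Q)$ to $c$. The principal step at $y$ gives $E(b)=b(y)$.

(c) Suppose $E'$ is obtained in the same way from a step extending the given one, using posets $\mathbb P',\mathbb Q'$ that have $\mathbb P,\mathbb Q$ as factors. Then $E'$ extends $E$.

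*Proof.* (a) The large functions form a proper filter on the ground-model algebra $\mathbb B^S$. In type II this uses (1). It therefore suffices to show that if $\eta<\kappa$ and $\langle b_i:i<\eta\rangle\in V$ has join $1$, then some $b_i$ is large.

In type I, the sets $A_i=\{y:b_i(y)\in G\}$ cover $S$. By Easton's lemma, their sequence belongs to the extension by $\mathbb P\times\mathbb C_\nu(X)$. There $\dot U$ generates a $\kappa$-complete ultrafilter, by the Lévy–Solovay argument, since $|\mathbb P|<\kappa$. So some $b_i$ is large.

In type II, start with any condition $(p,\iota(q),r)$. Recursively along a well-ordering of $S$, choose $i_y<\eta$ and
$$(p_y,q'(y),r_y)\le(p,q(y),r)\quad\text{with}\quad(p_y,q'(y),r_y)\le b_{i_y}(y),$$
keeping the $r_y$ decreasing. The closure of $\mathbb Q$ permits this and gives a lower bound $r'$ for all the $r_y$. By $\kappa$-completeness, $(p_y,i_y)$ has a constant value $(p',i)$ on a set in $U$. Then $(p',\iota(q'),r')$ extends the starting condition and forces $b_i$ to be large.

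(b) This is immediate from the definitions.

(c) A function that is large for the smaller step is large for the larger one. So $E(b)\le E'(b)$. Applying this to $\neg b$ gives equality. ∎

### Amalgamation of steps

**Lemma 4.2.** Let $\mathfrak s_i$ be $\mu$-steps on $(X_i,S_i)$ for $i=0,1,2$, where
$$X_1\cap X_2=X_0,\qquad S_1=S_0\times R_1,\qquad S_2=S_0\times R_2.$$
Suppose $\mathfrak s_1,\mathfrak s_2$ are $\kappa$-complete and extend $\mathfrak s_0$. Put $S_3=S_0\times R_1\times R_2$ and $X_3=X_1\cup X_2\cup Y$. Assume either that $X_3=\varnothing$, or that $Y$ is infinite, disjoint from $X_1\cup X_2$, and satisfies
$$|X_1\cup X_2|\le|Y|=|Y|^{|S_3|}<\nu^\dagger.$$
Then some $\kappa$-complete $\mu$-step on $(X_3,S_3)$ extends both $\mathfrak s_1$ and $\mathfrak s_2$.

*Proof. Type I.* Let $C_3$ be $\mathbb C_\nu(X_3)$-generic. Let $C_i$ be its restriction to $X_i$, and let $U_i\in V[C_i]$ be the given ultrafilters.

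We claim that the pullbacks to $S_3$ of any $A_1\in U_1$ and $A_2\in U_2$ intersect. Otherwise their projections $B_1,B_2\subseteq S_0$ are disjoint. The models $V[C_1]$ and $V[C_2]$ are mutually generic extensions of $V[C_0]$. Over $V[C_0]$, choose names $\dot B_1,\dot B_2$ for the respective factors, and a condition $(p_1,p_2)$ in the generic forcing them to be disjoint. The set
$$B=\{y\in S_0:\text{some }p\le p_1\text{ forces }y\in\dot B_1\}$$
belongs to $V[C_0]$, contains $B_1$, and is disjoint from $B_2$. Since $U_1$ and $U_2$ extend $U_0$, both $B$ and its complement belong to $U_0$. This is a contradiction.

The forcing adds no sequences of length less than $\kappa$ over either $V[C_i]$. So the pullbacks of $U_1$ and $U_2$ generate a proper $\kappa$-complete filter in $V[C_3]$. By indestructibility, it extends to a $\kappa$-complete ultrafilter. Take a name for such an ultrafilter.

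*Type II.* For $A\in U_1$, let
$$A^\#=\big\{g:S_0\to R_1\ \big|\ \{y:(y,g(y))\in A\}\in U_0\big\}.$$
This set is nonempty because the projection of $A$ belongs to $U_0$. The map $A\mapsto A^\#$ is monotone, so these sets generate a proper $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $W$. Define $U_3$ on $S_3$ by
$$A\in U_3\iff\big\{g:\{(y,z)\in S_2:(y,g(y),z)\in A\}\in U_2\big\}\in W.$$
This is a $\kappa$-complete ultrafilter projecting to both $U_1$ and $U_2$.

Regard each $Z_i=X_i^{S_i}/U_i$ as a subset of $Z_3=X_3^{S_3}/U_3$. We claim that $Z_1\cap Z_2=Z_0$. Suppose $f_1:S_1\to X_1$ and $f_2:S_2\to X_2$ agree modulo $U_3$. Then for some $g$,
$$f_2(y,z)=f_1(y,g(y))\quad\text{for $U_2$-almost all }(y,z).$$
The right side depends only on $y$, and the common value lies in $X_1\cap X_2=X_0$. So $[f_2]\in Z_0$, as claimed.

Consequently $\iota_1\cup\iota_2$ is a bijection $Z_1\cup Z_2\to X_1\cup X_2$. The rest of $Z_3$ has size $|Y|$, since it contains the constants from $Y$ and $|Z_3|\le|Y|$. Mapping it bijectively onto $Y$ defines $\iota_3$. ∎

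## 5. Configurations

A *coordinate* is a pair $(\gamma,n)$ with $\omega\le\gamma<\Omega$ and $n<\omega$. Its *level* is the $\mu$ with $\mu\le\gamma<\mu^*$, and its set of *values* is $[\gamma]^{<\mu}$.

A *domain* $d$ consists of finitely many coordinates together with a set of ordinals from finitely many blocks. We require that $X_\nu=d\cap[\nu,\nu^\dagger)$ have size less than $\nu^\dagger$ for each $\nu\in D$. A level is *active* if $d$ has a coordinate of that level.

Let $S$ be the product of the value sets of the coordinates of $d$. Let $S_\mu$, $S_{<\mu}$ and $S_{\ge\mu}$ be the subproducts over the indicated levels. An empty product is a singleton. Put
$$\mathbb C=\prod_{\nu\in D}\mathbb C_\nu(X_\nu),\qquad\mathbb B=\operatorname{ro}(\mathbb C),$$
and let $\mathbb C_{<\mu}$ and $\mathbb C_{\ge\mu}$ be the subproducts over $\nu<\mu$ and $\nu\ge\mu$. Since levels are strong limits,
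$$|S_{<\mu}|<\mu\ \text{ for every level }\mu,\qquad|\mathbb C_{<\nu}|<\nu\ \text{ for every }\nu\in D.\tag{3}$$

A *configuration* $\sigma$ with domain $d$ assigns a $\mu$-step $\sigma_{\mu,w}$ on $(X_\nu,S_\mu)$ to each level $\mu$ and each $w\in S_{<\mu}$, where $\nu$ is the base of $\mu$. At inactive levels the step is principal. At each active level $\mu$ we require that there exist a *gauge*. This is a function $k$ from $S_{<\mu}$ to the compact cardinals $\le\mu$ such that:

* **(G1)** For every $w$, the step $\sigma_{\mu,w}$ is $k(w)$-complete, $k(w)>|\mathbb C_{<\nu}|$, and $k(w)>\nu$ if $\mu>\nu$.
* **(G2)** For every $\theta<\mu$, we have $k(w)>\theta$ for almost all $w$.

"Almost all" is determined by the lower levels, as follows. By (G1), Lemma 4.1 applies with $\mathbb P=\mathbb C_{<\nu}$ and $\mathbb Q=\mathbb C_{\ge\nu^\dagger}$. It gives homomorphisms $E_{\mu,w}:\mathbb B^{S_\mu}\to\mathbb B$, which are the identity at inactive levels. Starting from the identity, compose them over the finitely many active levels by the rule
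$$E_{<\mu^*}(b)=E_{<\mu}\Big(w\mapsto E_{\mu,w}\big(y\mapsto b(w,y)\big)\Big).$$
This defines homomorphisms $E_{<\mu}:\mathbb B^{S_{<\mu}}\to\mathbb B$, and finally $E:\mathbb B^S\to\mathbb B$. A set $A\subseteq S_{<\mu}$ contains *almost all* $w$ if $E_{<\mu}(1_A)=1$.

These sets form a proper filter, and $E_{<\mu}$ takes equal values on functions that agree almost everywhere. Hence changing the steps outside such a set, at any active level, changes none of the maps $E_{<\mu}$ or $E$.

Let $\mathbb A_\sigma$ be the martingale algebra of $(\mathbb B,S,E)$. We attach $\sigma$ to the other notation when necessary.

Write $\sigma\sqsubseteq\sigma'$ if $d_\sigma\subseteq d_{\sigma'}$ and, for each level $\mu$, the step $\sigma'_{\mu,w}$ extends $\sigma_{\mu,w\restriction d_\sigma}$ for $\sigma'$-almost all $w$. By Lemma 4.1(c) and induction on the active levels, $E^{\sigma'}_{<\mu}$ then extends $E^\sigma_{<\mu}$. So pullbacks preserve "almost all", and $\sqsubseteq$ is a preorder. By Lemma 3.2, $\mathbb A_\sigma$ is a complete subalgebra of $\mathbb A_{\sigma'}$, and these inclusions commute. Every configuration extends the empty one.

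**Lemma 5.1 (Amalgamation).** Suppose $\sigma_0\sqsubseteq\sigma_1,\sigma_2$ and $d_{\sigma_1}\cap d_{\sigma_2}=d_{\sigma_0}$. Then there is $\sigma_3\sqsupseteq\sigma_1,\sigma_2$. Moreover, if $m_1\in\mathbb A_{\sigma_1}$ and $m_2\in\mathbb A_{\sigma_2}$ have compatible projections to $\mathbb A_{\sigma_0}$, then $m_1\wedge m_2\ne0$ in $\mathbb A_{\sigma_3}$.

*Proof.* Begin with the domain $d_{\sigma_1}\cup d_{\sigma_2}$. In each block $[\nu,\nu^\dagger)$ in which it contains ordinals, add a set $Y_\nu$ of $2^\theta$ new ordinals. Here $\theta<\nu^\dagger$ is infinite and bounds the sizes of $X_\nu$ and $S_{<\nu^\dagger}$ for the union domain. This is the domain of $\sigma_3$.

Define the steps by recursion on the active levels $\mu$. Inductively, $E^{\sigma_3}_{<\mu}$ extends $E^{\sigma_1}_{<\mu}$ and $E^{\sigma_2}_{<\mu}$. Let $k(w)$ be the minimum of the gauges at $w{\restriction}d_{\sigma_i}$, taken over those $i\in\{1,2\}$ for which $\mu$ is active in $\sigma_i$. Then $k$ satisfies (G2).

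For almost all $w$, the corresponding steps of $\sigma_1$ and $\sigma_2$ both extend that of $\sigma_0$. By (3), for almost all $w$ the value $k(w)$ also exceeds the bounds that (G1) requires for $\sigma_3$. At these $w$, apply Lemma 4.2 with $\kappa=k(w)$. At the other $w$, use a principal step and increase $k(w)$ as needed. This defines $\sigma_3$.

Now suppose the projections of $m_1$ and $m_2$ are compatible. By Lemmas 3.1(b) and 3.2, $\exists m_1\wedge\exists m_2\ne0$. So there are nodes $t_1$ of $\sigma_1$ and $t_2$ of $\sigma_2$, over the same node of $\sigma_0$, such that $m_1(t_1)$ and $m_2(t_2)$ have compatible projections to $\mathbb B_{\sigma_0}$.

There are therefore Cohen conditions $p_i\le m_i(t_i)$ whose restrictions to $d_{\sigma_0}$ are compatible. As the domains meet only in $d_{\sigma_0}$, the union $p_1\cup p_2$ is a condition, and some node $t_3$ of $\sigma_3$ projects to both $t_1$ and $t_2$. Then $(m_1\wedge m_2)(t_3)\ge p_1\cup p_2$. ∎

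**Lemma 5.2 (Basic configurations).**

(a) Every domain without coordinates carries a configuration $\sigma$, and $\mathbb A_\sigma\cong\mathbb B_\sigma$.

(b) Let $\mu\le\gamma<\mu^*$. There is a configuration containing the coordinate $(\gamma,0)$ whose algebra forces $\gamma$ to be a countable union of members of $([\gamma]^{<\mu})^V$.

*Proof.* (a) Here $S$ is a singleton and $E$ is the identity, so the martingales are the constant functions.

(b) By induction on $\mu$, we construct a configuration with all $X_\nu$ empty and all coordinates of level at most $\mu$, such that
$$E\big(1_{\{s\,:\,\xi\in s(\gamma,0)\}}\big)=1\quad\text{for every }\xi<\gamma.\tag{4}$$
Lemma 3.3 then gives the conclusion.

If $\mu$ is compact, use the single coordinate $(\gamma,0)$ and a $\mu$-complete fine ultrafilter on $[\gamma]^{<\mu}$.

Otherwise let $\lambda=\operatorname{cf}\mu<\mu$, and take the configuration already constructed for $\lambda$. Every value of its coordinate $(\lambda,0)$ has size less than $\lambda$, so it is bounded in $\lambda$. Choose an increasing sequence $\langle\kappa_\xi:\xi<\lambda\rangle$ in $K$, cofinal in $\mu$. If the base of $\mu$ is smaller than $\mu$, start the sequence above the base.

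Add the coordinate $(\gamma,0)$ and put $k(w)=\kappa_{\sup w(\lambda,0)}$. At $w$, use a $k(w)$-complete fine ultrafilter on $[\gamma]^{<\mu}$. Property (4) for $\lambda$ gives (G2), and fineness gives (4) for $\gamma$. ∎

### Restrictions and joins

Let $\beta\in D$. An ordinal $\gamma$ or coordinate $(\gamma,n)$ is *below* $\beta$ if $\gamma<\beta$. A configuration is below $\beta$ if every member of its domain is.

Keeping only the part of $\sigma$ below $\beta$ gives a configuration $\sigma{\restriction}\beta\sqsubseteq\sigma$. Indeed, by Lemma 4.1(c), dropping the higher Cohen factors does not change "almost all" at levels below $\beta$. Restriction preserves $\sqsubseteq$. By (3),
$$|\mathbb A_{\sigma\restriction\beta}|<\beta.\tag{5}$$

**Lemma 5.3.** Suppose $\tau$ is below $\beta$ and $\sigma{\restriction}\beta\sqsubseteq\tau$. Then $\sigma$ and $\tau$ have a least upper bound $\sigma\vee\tau$, with domain $d_\sigma\cup d_\tau$.

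*Proof.* Below $\beta$, use the steps of $\tau$. Let $\mu\ge\beta$ be an active level with base $\nu$, and let $k$ be a gauge for $\sigma$ there. At $w$, use $\sigma_{\mu,w\restriction d_\sigma}$ if $k(w{\restriction}d_\sigma)$ exceeds the size of the new $\mathbb C_{<\nu}$. Otherwise use a principal step.

By (3) and (G2), the first case holds on the pullback of a set containing $\sigma$-almost all points. By induction on levels, we obtain a configuration extending $\sigma$ and $\tau$. The same pullback contains almost all points for any other common extension. So every common extension extends this one. ∎

## 6. What one configuration preserves

The next lemma plays the role of the Prikry property. Fix a configuration $\sigma$ and an uncountable level $\mu$. Put
$$L=S_{<\mu},\qquad\mathbb H=\operatorname{ro}(\mathbb C_{\ge\mu})\subseteq\mathbb B.$$
The poset $\mathbb C_{\ge\mu}$ is $\mu^+$-closed. For a node $t$, let $t^L\in L^{<\omega}$ be its restriction to the coordinates of level less than $\mu$.

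**Lemma 6.1 (Stabilization).** Let $|Z|<\mu$. For each node $t$, let $\dot z_t$ be an $\mathbb H$-name for an element of $Z$. Let $t_0$ be a node and $0\ne r\in\mathbb H$. Then there are an $\mathbb H$-valued submartingale $f$ and a function $z:L^{<\omega}\to Z$ such that
$$f(t_0)\wedge r\ne0,\qquad f(t)\le\|\dot z_t=z(t^L)\|\quad\text{for every }t.$$

*Proof.* Put $\theta=|Z|+|L^{<\omega}|<\mu$. At levels $\ge\mu$, replace each step whose gauge is at most $\theta$ by a principal step. By (G2), this does not change $E$. Composing the steps at levels $\ge\mu$, we can now write
$$E(b)=E_{<\mu}\big(w\mapsto E^w(b(w,\cdot))\big),$$
where every $E^w:\mathbb B^{S_{\ge\mu}}\to\mathbb B$ is a $\theta^+$-complete homomorphism.

We need two observations. First, $E_{<\mu}$ fixes constants from $\mathbb H$, by Lemma 4.1(b).

Second, $E^w$ sends $\mathbb H$-valued functions into $\mathbb H$. It suffices to check this for a single step at a level $\ge\mu$. If its base is at least $\mu$, apply Lemma 4.1(c), dropping the factor $\mathbb C_{<\mu}$ from $\mathbb P$. If its base is less than $\mu$, it has type II, and it extends the step with the same ultrafilter and $X=\varnothing$. Apply Lemma 4.1(c) to that step, with $\mathbb P$ trivial and $\mathbb Q=\mathbb C_{\ge\mu}$.

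For a node $t$, a sequence $v\in L^{<\omega}$ and $i\in Z$, define $e(t,v,i)\in\mathbb H$ by recursion on the length of $v$:
$$e(t,\varnothing,i)=\|\dot z_t=i\|,\qquad e(t,w^\frown v,i)=E^w\big(y\mapsto e(t^\frown(w,y),v,i)\big).$$
For fixed $t$ and $v$ these form a partition of unity, by $\theta^+$-completeness. By the closure of $\mathbb C_{\ge\mu}$, there is $z:L^{<\omega}\to Z$ with
$$r\wedge\bigwedge_{v}e\big(t_0,v,z(t_0^L{}^\frown v)\big)\ne0.$$
For every node $t$, put
$$f(t)=\bigwedge_{v}e\big(t,v,z(t^L{}^\frown v)\big).$$
Then $f(t_0)\wedge r\ne0$, and the term $v=\varnothing$ gives the required bound on $f(t)$.

Finally, for every $w\in L$, completeness gives
$$E^w\big(y\mapsto f(t^\frown(w,y))\big)=\bigwedge_v e\big(t,w^\frown v,z(t^L{}^\frown w^\frown v)\big)\ge f(t).$$
Applying $E_{<\mu}$, which fixes the constant $f(t)$, yields $(\widehat Ef)(t)\ge f(t)$. ∎

**Lemma 6.2.** Every level remains a cardinal after forcing with $\mathbb A_\sigma$.

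*Proof.* Let $\mu$ be an uncountable level, with $L$ and $\mathbb H$ as above. For some infinite $\lambda<\mu$, all conditions of $\mathbb C_{<\mu}$ have size at most $\lambda$. By the $\Delta$-system lemma, $\mathbb C_{<\mu}$ is $(2^\lambda)^+$-c.c. This remains true in the extension by $\mathbb H$, which adds no $\mu$-sequences.

Let $\theta$ be regular with $(2^\lambda)^++|L^{<\omega}|<\theta<\mu$. Such $\theta$ are cofinal in $\mu$, so it suffices to show that $\theta$ remains regular.

Let $\dot g$ name a function $\eta\to\theta$, where $\eta<\theta$, and put
$$m_{\xi,\zeta}=\|\dot g(\xi)=\zeta\|\in\mathbb A_\sigma.$$
For fixed $t$ and $\xi$, the elements $m_{\xi,\zeta}(t)\in\mathbb B$ are pairwise disjoint. By the chain condition, an $\mathbb H$-generic filter contains $\operatorname{pr}_{\mathbb H}m_{\xi,\zeta}(t)$ for fewer than $\theta$ many $\zeta$. Let $\dot z_t$ name an ordinal below $\theta$ that exceeds all these $\zeta$, for all $\xi<\eta$.

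Given $0\ne m\in\mathbb A_\sigma$, choose $t_0$ with $m(t_0)\ne0$. Apply Lemma 6.1 with $Z=\theta$ and $r=\operatorname{pr}_{\mathbb H}m(t_0)$. Then $\overline f\wedge m\ne0$.

Let $\zeta_0=\sup\operatorname{ran}z<\theta$. For $\zeta\ge\zeta_0$ we have $f\wedge m_{\xi,\zeta}=0$ at every node. Lemma 3.1(b) gives $\overline f\wedge m_{\xi,\zeta}=0$. So $\overline f\wedge m$ forces $\dot g$ to be bounded. ∎

**Lemma 6.3.** Let $\beta\in D$.

(a) Let $G_\sigma$ be $\mathbb A_\sigma$-generic, and let $J\in V$ have size less than $\beta$. Every subset of $J$ in $V[G_\sigma]$ belongs to $V[G_\sigma\cap\mathbb A_{\sigma\restriction\beta}]$.

(b) Suppose $\tau$ is below $\beta$ and $\sigma{\restriction}\beta\sqsubseteq\tau$. Every element of $\mathbb A_{\sigma\vee\tau}$ is a join of elements $a\wedge b$ with $a\in\mathbb A_\sigma$ and $b\in\mathbb A_\tau$.

*Proof.* Both parts are trivial for $\beta=\omega$, so assume $\beta>\omega$. Let $\tau$ be as in (b), and put $\sigma'=\sigma\vee\tau$.

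**Claim.** Suppose $0\ne m\in\mathbb A_{\sigma'}$, and $m_j\in\mathbb A_{\sigma'}$ for $j\in J$, where $|J|<\beta$. Then there are $a\in\mathbb A_\sigma$ and $b_j\in\mathbb A_\tau$ such that $a\wedge m\ne0$ and $a\wedge m_j=a\wedge b_j$ for all $j$.

For (a), apply the Claim with $\tau=\sigma{\restriction}\beta$ and $m_j=\|j\in\dot y\|$, where $\dot y$ names the subset, and use density. For (b), apply it to the single element $m_0=m$. This gives $0\ne a\wedge b_0\le m$, so elements of the required form are dense.

To prove the Claim, let $L$ and $\mathbb H$ be defined from $\sigma$ at the level $\beta$. Then
$$\mathbb B_{\sigma'}=\operatorname{ro}(\mathbb C^\tau\times\mathbb C^\sigma_{\ge\beta}).$$
Let $\dot H$ name the $\mathbb H$-generic filter. For $c\in\mathbb B_{\sigma'}$, let $c/\dot H$ name
$$\bigvee\{p\in\mathbb C^\tau:(p,r)\le c\text{ for some }r\in\dot H\}.$$
The set displayed belongs to $V$ by closure, so its join is an element of $\mathbb B_\tau$. If $r\in\mathbb H$ forces $c/\dot H=c'$, then $r\wedge c=r\wedge c'$.

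A node of $\sigma'$ is a pair $(u,t)$, where $u$ is a node of $\tau$, $t$ is a node of $\sigma$, and their restrictions $u^L,t^L$ to the coordinates of $\sigma{\restriction}\beta$ are equal. For each node $t$ of $\sigma$, let $\dot z_t$ name the function
$$(j,u)\longmapsto m_j(u,t)/\dot H\qquad(j\in J,\ u^L=t^L).$$
By closure, this function lies in the ground-model set $Z$ of partial functions from $J\times T_\tau$ to $\mathbb B_\tau$. By (3), $|Z|<\beta$.

Choose $(u_0,t_0)$ with $m(u_0,t_0)\ne0$. Apply Lemma 6.1 to $\sigma$, with $r=\operatorname{pr}_{\mathbb H}m(u_0,t_0)$, obtaining $f$ and $z$. Put $a=\overline f\in\mathbb A_\sigma$. Then $a\wedge m\ne0$.

Let $g_j(u)=z(u^L)(j,u)$ when this is defined, and $g_j(u)=0$ otherwise. At every node of $\sigma'$,
$$f(t)\wedge m_j(u,t)=f(t)\wedge g_j(u).$$
Thus, with $\exists$ computed for the extension $\tau\sqsubseteq\sigma'$,
$$\exists(f\wedge m_j)\le g_j,\qquad\exists(f\wedge\neg m_j)\le\neg g_j.$$
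The two left sides are disjoint submartingales of $\tau$. Their closures $b_j,b_j'\in\mathbb A_\tau$ are therefore disjoint. We have $f\wedge m_j\le b_j$ and $f\wedge\neg m_j\le b_j'\le\neg b_j$. So $f\wedge(m_j\mathbin\triangle b_j)=0$, and Lemma 3.1(b) gives $a\wedge(m_j\mathbin\triangle b_j)=0$. ∎

## 7. Proof of Theorem B

### The symmetric extension

Let $\mathbb F$ consist of the pairs $(\sigma,m)$ with $\sigma$ a configuration and $0\ne m\in\mathbb A_\sigma$. Order it by
$$(\sigma',m')\le(\sigma,m)\iff\sigma\sqsubseteq\sigma'\text{ and }m'\le m.$$
Let $\mathbb D=\operatorname{ro}(\mathbb F)$. Write $[\sigma,m]$ for the element of $\mathbb D$ determined by $(\sigma,m)$, and put $[\sigma,0]=0$ and $[\sigma]=[\sigma,1]$.

All the inclusions $\mathbb A_\sigma\subseteq\mathbb A_{\sigma'}$ are complete. Hence $m\mapsto[\sigma,m]$ is a complete embedding of $\mathbb A_\sigma$ into the part of $\mathbb D$ below $[\sigma]$. In the situation of Lemma 5.3,
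$$[\sigma\vee\tau,a\wedge b]=[\sigma,a]\wedge[\tau,b].\tag{6}$$

Let $\Gamma$ be the group of permutations of the coordinates and of the ordinals in $[\omega,\Omega)$ that preserve each set $\{\gamma\}\times\omega$ and each block. It acts by renaming on domains, configurations, $\mathbb F$ and $\mathbb D$. The pointwise stabilizers $\operatorname{fix}(d)$ of domains generate a normal filter of subgroups.

Let $G$ be $\mathbb D$-generic, and let $N\models\mathrm{ZF}$ be the corresponding symmetric extension. Our model is
$$M=(V_\Omega)^N.$$

Say that $\sigma$ *occurs* if $[\sigma]\in G$. In that case $G_\sigma=\{m:[\sigma,m]\in G\}$ is $\mathbb A_\sigma$-generic. Its canonical name is fixed by $\operatorname{fix}(d_\sigma)$, so $V[G_\sigma]\subseteq N$.

A domain uses finitely many coordinates and fewer than $\nu^\dagger$ points of each block $[\nu,\nu^\dagger)$. So any domain can be moved off any other by an element of $\Gamma$. Amalgamation over the empty configuration now gives two density facts.

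* Every configuration has a renamed copy that occurs.
* Every domain is contained in the domain of a configuration that occurs.

For the second fact, add the missing ordinals by Lemma 5.2(a), and each missing coordinate by a suitable copy of a configuration from Lemma 5.2(b). It follows that every element of $N$ has a name fixed by $\operatorname{fix}(d_\sigma)$ for some $\sigma$ that occurs.

For $\beta\in D$, let $\Gamma_\beta$ be the subgroup fixing all ordinals and coordinates below $\beta$, and put
$$P_\beta=\{[\tau,b]:\tau\text{ is below }\beta,\ b\in\mathbb A_\tau\}.$$
Then $|P_\beta|<\Omega$, and $\Gamma_\beta$ fixes each element of $P_\beta$. Also $\Gamma_\omega=\Gamma$ and $P_\omega=\{0,1\}$.

**Lemma 7.1 (Homogeneity).** Suppose $e\in\mathbb D$ is fixed by $\operatorname{fix}(d_\sigma)\cap\Gamma_\beta$. Then $e\wedge[\sigma]$ is a join of elements $[\sigma,a]\wedge p$ with $a\in\mathbb A_\sigma$ and $p\in P_\beta$.

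*Proof.* Consider a condition $(\sigma_1,m_1)$ with $\sigma\sqsubseteq\sigma_1$ and $[\sigma_1,m_1]\le e$. Such conditions have join $e\wedge[\sigma]$. Put
$$\tau=\sigma_1{\restriction}\beta,\qquad\sigma_0=\sigma\vee\tau\sqsubseteq\sigma_1,\qquad m=\operatorname{pr}_{\mathbb A_{\sigma_0}}m_1.$$

We claim that $[\sigma_0,m]\le e$. Otherwise there is $(\sigma_2,m_2)\le(\sigma_0,m)$ with $[\sigma_2,m_2]\le\neg e$. No member of $d_{\sigma_1}\setminus d_{\sigma_0}$ is below $\beta$. We can therefore choose $\pi\in\operatorname{fix}(d_{\sigma_0})\cap\Gamma_\beta$ with
$$\pi d_{\sigma_1}\cap d_{\sigma_2}=d_{\sigma_0}.$$
Then $\sigma_0\sqsubseteq\pi\sigma_1$ and $[\pi\sigma_1,\pi m_1]\le e$. The projection of $\pi m_1$ to $\mathbb A_{\sigma_0}$ is $m$, and the projection of $m_2$ is nonzero and below $m$. By Lemma 5.1, $(\pi\sigma_1,\pi m_1)$ and $(\sigma_2,m_2)$ are compatible. This is a contradiction.

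Hence $[\sigma_1,m_1]\le[\sigma_0,m]\le e\wedge[\sigma]$. By Lemma 6.3(b) and (6), $[\sigma_0,m]$ is a join of elements of the required form. ∎

**Corollary 7.2.** Every set of ordinals in $N$ belongs to $V[G_\sigma]$ for some $\sigma$ that occurs.

*Proof.* Let $\dot y$ be a name for the set, fixed by $\operatorname{fix}(d_\sigma)$, where $\sigma$ occurs. By Lemma 7.1 with $\beta=\omega$, an ordinal $\xi$ belongs to the set exactly when $[\sigma,a]\le\|\xi\in\dot y\|$ for some $a\in G_\sigma$. ∎

### The axioms of ZF

**Lemma 7.3.** For every $\xi<\Omega$ there are, in $V$, some $\beta\in D$ and a set $\mathcal N$ of fewer than $\Omega$ many $\mathbb D$-names, each fixed by $\Gamma_\beta$, such that it is forced that every element of $(V_\xi)^N$ is the value of a name in $\mathcal N$.

*Proof.* We use induction on $\xi$ in $V$. The case $\xi=0$ is trivial. At limits take unions, using the regularity of $\Omega$.

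Suppose $\beta$ and $\mathcal N$ work for $\xi$. Choose $\beta'\in D$ above both $\beta$ and $|\mathcal N\times P_\beta|$. Let $\mathcal N'$ consist of all Boolean-valued names with domain $\mathcal N$ whose values are joins of elements $p\wedge p'$ with $p,p'\in P_{\beta'}$. There are fewer than $\Omega$ such names, and each is fixed by $\Gamma_{\beta'}$. We show that $\beta'$ and $\mathcal N'$ work for $\xi+1$.

Let $G$ be any generic filter, and let $y\in N$ be a subset of $(V_\xi)^N$. Choose an occurring $\sigma$ and a name $\dot y$ for $y$ fixed by $\operatorname{fix}(d_\sigma)$. Put
$$Y=\big\{(\dot x,p)\in\mathcal N\times P_\beta:[\sigma,a]\wedge p\le\|\dot x\in\dot y\|\text{ for some }a\in G_\sigma\big\}.$$
By Lemma 7.1, for $\dot x\in\mathcal N$,
$$\dot x^G\in y\iff(\dot x,p)\in Y\text{ for some }p\in G\cap P_\beta.$$

The set $Y$ belongs to $V[G_\sigma]$. By Lemma 6.3(a), it belongs to $V[G_{\sigma\restriction\beta'}]$. So there is a function $b:\mathcal N\times P_\beta\to\mathbb A_{\sigma\restriction\beta'}$ in $V$ such that $(\dot x,p)\in Y$ exactly when $b(\dot x,p)\in G_{\sigma\restriction\beta'}$. Thus $y$ is the value of the name
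$$\dot x\longmapsto\bigvee_{p\in P_\beta}\big(p\wedge[\sigma{\restriction}\beta',b(\dot x,p)]\big)\qquad(\dot x\in\mathcal N),$$
which belongs to $\mathcal N'$. ∎

**Lemma 7.4.** $M\models\mathrm{ZF}$.

*Proof.* All axioms other than Replacement hold because $N\models\mathrm{ZF}$ and $\Omega>\omega$ is a limit ordinal. For Replacement, it suffices to show that every function $g:(V_\xi)^N\to\Omega$ in $N$, with $\xi<\Omega$, is bounded.

Take $\beta$ and $\mathcal N$ from Lemma 7.3. Choose an occurring $\sigma$ and a name $\dot g$ for $g$ fixed by $\operatorname{fix}(d_\sigma)$. By Lemma 7.1, for each $\zeta\in\operatorname{ran}g$ there is a triple $(\dot x,a,p)\in\mathcal N\times\mathbb A_\sigma\times P_\beta$ with
$$0\ne[\sigma,a]\wedge p\le\|\dot g\text{ is a function and }\dot g(\dot x)=\zeta\|.$$
In $V$, each triple determines at most one $\zeta<\Omega$, and there are fewer than $\Omega$ triples. Since $\Omega$ is regular in $V$, these ordinals are bounded in $\Omega$. ∎

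### Cardinals, cofinalities and the continuum function

The models $M$ and $N$ have the same sets of rank less than $\Omega$, so we may compute in $N$.

*Cardinals.* By Corollary 7.2 and Lemma 6.2, every level is a cardinal in $N$. Suppose $\mu\le\gamma<\mu^*$. A copy $\sigma$ of the configuration from Lemma 5.2(b) occurs. In the ZFC model $V[G_\sigma]\subseteq N$, the ordinal $\gamma$ is a countable union of ground-model sets of size less than $\mu$. So $|\gamma|=\mu$ in $N$. Therefore
$$\aleph_\alpha^M=\mu_\alpha\qquad(\alpha<\Omega).$$

*Cofinalities.* If the ordinal $\gamma$ above is regular in $V$, each of those countably many sets is bounded in $\gamma$. So $\operatorname{cf}^N\gamma=\omega$. The $V$-cofinality of any limit ordinal below $\Omega$ is such a $\gamma$. Hence every limit ordinal of $M$ has cofinality $\omega$ in $M$.

*The lower bound for $h$.* Let $\mu$ be a level with base $\nu$. Let $\delta$ be a $V$-cardinal with $(\nu^+)^V\le\delta<\nu^\dagger$. By Lemma 5.2(a), some occurring configuration has algebra isomorphic to $\operatorname{ro}(\mathbb C_\nu(\delta))$. This adds a $\delta$-sequence of distinct subsets of $(\nu^+)^V$. That ordinal has size $\nu$ in $N$, so $\delta\hookrightarrow\mathcal P(\nu)$ in $N$. Such $\delta$ are cofinal in $\nu^\dagger$, and therefore
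$$h^N(\mu)\ge h^N(\nu)\ge\nu^\dagger.$$

*The upper bound for $h$.* Suppose $N$ contains a $\nu^\dagger$-sequence of distinct subsets of $\mu$. By Corollary 7.2, the sequence lies in some $V[G_\sigma]$. By Lemma 6.3(a), all subsets of $\mu$ in that model lie in $V[G_{\sigma\restriction\nu^\dagger}]$. By (5), and since $\nu^\dagger$ is a strong limit in $V$, there are fewer than $\nu^\dagger$ Boolean-valued names for such subsets. This contradicts the fact that $\nu^\dagger$ is a cardinal in $V[G_\sigma]$.

So $h^M(\mu)=\nu^\dagger$. If $\mu=\mu_\alpha$, then $\nu^\dagger=\mu_{F(\alpha)}$ by the definition of $D$. Hence
$$M\models h(\aleph_\alpha)=\aleph_{F(\alpha)}\qquad\text{for every }\alpha<\Omega.$$
This proves Theorem B. ∎

## 8. Remaining questions

Some large cardinal hypothesis is necessary for Theorem B, since the singularity of all uncountable cardinals already has large cardinal strength [4]. We do not claim that ours is optimal. In view of [12] and the Nairian models of [5], it is natural to ask whether Corollary C follows from the consistency of a Woodin limit of Woodin cardinals.

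We have not classified the possible functions $h$ when uncountable regular cardinals are allowed. Corollary D shows that monotonicity and $\kappa<h(\kappa)$ do not suffice in that setting either.
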